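\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\coker}{coker}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

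\begin{document}

\title[The least possible Selmer growth]{The least possible Selmer growth\\ of an abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how slowly the $p^r$-Selmer group of an abelian variety over a
number field $K$ can grow in arbitrary finite extensions $F/K$. If the variety is
semistable above $p$, then there is a rational number $\rho$, given by local
data, such that the Selmer group has order at least $p^{\rho[F:K]-O(1)}$ for all
$F$, and order $p^{\rho[F:K]+O(1)}$ along a sequence of unbounded degree. In
particular, a Selmer group that tends to infinity with the degree does so
exponentially. We find the least exponential rate without any hypothesis on the
variety. In the case of good reduction over a totally complex field, it is a
difference of Faltings heights.
\end{abstract}
\maketitle

\section{Introduction}
In \cite{Bartel}, Bartel exhibits elliptic curves whose $p$-Selmer groups grow in
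every extension with a given Galois group, such as $D_{2p}$ or $C_p\times C_p$.
This raises the question of how much Selmer growth is unavoidable when no
restriction is placed on the extension. There are many ways of making Selmer groups
large, see \cite{ClarkSharif,Ces}. Keeping them small is harder, since
one has to control class groups of fields of growing degree.

One source of unavoidable growth goes back to Cassels \cite{Cassels}: every
isogeny gives a lower bound for a Selmer group as a product of local factors.
We shall show that asymptotically there is no other source.

Throughout, $A$ is an abelian variety over a number field $K$, and $m>1$ is a
power of a prime number $p$. We write $G_K$ for the absolute Galois group, and
$\Sel_m(A/F)$ for the kernel of $H^1(F,A[m])\to\prod_wH^1(F_w,A)$. If
$\phi\colon A\to B$ is an isogeny of $p$-power degree and $L$ is a finite
extension of a completion $K_v$, put
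\[
t_L(\phi)=\log_p\frac{\#\coker(\phi\colon A(L)\to B(L))}{\#\ker(\phi\colon A(L)\to B(L))}\in\Z.
\]
Let $\cH$ be the set of $G_K$-submodules $H\subseteq A[m]$, and let
$\phi_H\colon A\to A/H$ be the corresponding isogenies. Let $P_v\subset\R^\cH$ be
the closed convex hull of the vectors $(t_L(\phi_H)/[L:K_v])_{H\in\cH}$, where $L$
runs over the finite extensions of $K_v$. It is compact, and is $\{0\}$ for almost
all $v$. Define
\[
\rho(A,m)=\min_{x\in\sum_vP_v}\ \max_{H\in\cH}\ x_H\ \geq 0.
\]

\begin{theorem}\label{thm:main}
Let $A/K$ be an abelian variety over a number field, let $m$ be a power of $p$, and
put $\rho=\rho(A,m)$.
\begin{enumerate}
\item\label{item:lower} For every finite extension $F/K$, we have
\[
\log_p\#\Sel_m(A/F)\geq\rho\,[F:K]-\log_p\#A[m].
\]
\item\label{item:rate} The lower limit of $\log_p\#\Sel_m(A/F)/[F:K]$ as
$[F:K]\to\infty$ is $\rho$.
\item\label{item:exact} Suppose that $A$ is semistable at the places above $p$.
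Then $\rho$ is rational, and there is a sequence of extensions $F/K$ of unbounded
degree along which the rank of $A(F)$ is bounded and
\[
\log_p\#\Sel_m(A/F)=\rho\,[F:K]+O(1).
\]
The same formula then holds for $\Sha(A/F)[m]$.
\end{enumerate}
\end{theorem}

So under the hypothesis of (\ref{item:exact}), either the Selmer group grows
exponentially in the degree over all extensions, or it is bounded along some
sequence of extensions of unbounded degree. A finite linear programme decides which
case occurs. Here are two situations in which it can be solved by hand.

\begin{corollary}\label{cor:height}
Suppose that $K$ is totally complex and that $A$ has good reduction everywhere.
Then, with $h$ denoting the stable Faltings height,
\[
\liminf_{[F:K]\to\infty}\frac{\log\#\Sel_m(A/F)}{[F:\Q]}=h(A)-\min_{H\in\cH}h(A/H).
\]
\end{corollary}

\begin{corollary}\label{cor:elliptic}
Let $E/\Q$ be a semistable elliptic curve and let $p$ be odd. Then
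$\#\Sel_p(E/F)\to\infty$ as $[F:\Q]\to\infty$ if and only if $E$ has a subgroup
$H\cong\mu_p$ for which the minimal discriminants satisfy
$|\Delta(E/H)|=|\Delta(E)|^p$. In that case $\rho(E,p)=1/2$.
\end{corollary}

\begin{example}
Take $p=5$ and the three curves of conductor 11. The curve $E$ with Cremona label
11a2 has discriminant $-11$. It contains $\mu_5$, and the quotient 11a1 has
discriminant $-11^5$. Inequality (\ref{eq:lower}) below gives
$\dim\Sel_5(E/F)\geq r_1+r_2-1$ for every number field $F$ of signature
$(r_1,r_2)$. Since $\Sel_5(E/\Q)=0$, the 5-Selmer group grows in every extension of
degree at least 3. By Theorem \ref{thm:main}, the constant $1/2$ in the
resulting bound $[F:\Q]/2-1$ is optimal. The 5-Selmer groups of 11a1 and 11a3, on the other hand, are
bounded along suitable sequences of fields of unbounded degree.
\end{example}

The upper bounds come from a more precise result, in which the local behaviour of
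the extensions is prescribed. Let $S$ be a finite set of places of $K$ containing the
infinite places, the places above $p$ and the places of bad reduction. Write
$S=S_0\sqcup S_1$, where $S_1$ consists of finite places. By a \emph{cyclic family}
we mean a sequence of fields $F_n$, $n\geq1$, such that $F_n$ is cyclic of degree $p^n$
over a fixed finite extension of $K$, the places in $S_0$ split completely in $F_n$,
and those in $S_1$ are unramified with a bounded number of places above them.
For a finite place $v$ put $a_v(\phi)=-\log_p|\phi'(0)|_v$, where $\phi'(0)$ is the
determinant of $\phi$ on the Lie algebras of the N\'eron models and $|\cdot|_v$ is the
normalised absolute value. Set
\[
t(\phi)=\sum_{v\in S_0}t_{K_v}(\phi)+\sum_{v\in S_1}a_v(\phi)\in\Z.
\]

\begin{theorem}\label{thm:cyclic}
For every $A/K$, every $m$ and every $S=S_0\sqcup S_1$ as above, there is a cyclic
family along which the rank of $A(F_n)$ is bounded and
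\[
\log_p\#\Sel_m(A/F_n)=[F_n:K]\cdot\max_{H\in\cH}t(\phi_H)+O(1).
\]
\end{theorem}

\begin{example}
If $A[p]$ is irreducible, then the maximum for $m=p$ is 0, so $\Sel_p(A/F_n)$ is
bounded. We will see in Lemma \ref{lemma:reduction} that the maximum is 0 for
at least one member of every isogeny class. The prime $p$ may be 2, and the reduction
above $p$ may be supersingular or additive. Taking $S_1=\emptyset$, we can also make any
finite set of places split completely in all $F_n$.
\end{example}

The model for Theorem \ref{thm:cyclic} is Greenberg's conjecture
\cite[Conjecture 1.11]{Greenberg} that an elliptic curve over $\Q$ that is ordinary at
$p$ is isogenous to one with cyclotomic $\mu$-invariant 0. For recent progress at large
primes, see \cite{Cyclotomic} and the work of Geng and Zhai discussed there. The change
of Selmer growth under isogeny was computed by Schneider \cite{Schneider} and
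Perrin-Riou \cite{PerrinRiou}, and in general towers by T.~and V.~Dokchitser \cite{DD}.
Those results concern quotients of orders of Selmer groups, and the lower bounds
above are of the same kind. What is new here is the matching upper bound.
Mazur and Rubin \cite{MR} control Mordell-Weil groups of simple abelian varieties in
cyclic extensions of degree $p^n$, for a set of primes $p$ of positive density and under a
hypothesis on endomorphisms. Kriz, Fischer and Nordentoft \cite{KN,FN} treat modular
abelian varieties by means of horizontal $p$-adic $L$-functions. Both approaches use
primes whose Frobenius has no fixed vector in the residual representation, and in our
generality there need not be any. Smith \cite{Smith} shows that the local factors of
Cassels govern the average size of Selmer groups in families of twists of degree $p$.

Our results have limits. The fields that we construct depend on $p$ and need not be
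nested, and we prove nothing about the cyclotomic tower. Nor do we decide when there
is an extension with no Selmer growth at all.

In Section \ref{sec:isogenies} we prove the lower bound and reduce Theorem
\ref{thm:cyclic} to a statement about certain stable isogenies. Section
\ref{sec:twists} contains the main argument, for arbitrary Galois modules. We
patch Selmer groups of twists into a module over $\F_p[[T]]$, using an ultrafilter as in
\cite{Sweeting}, and choose the twist so that the rank of this module is minimal. We
then deform the twist at pairs of primes whose Frobenius elements differ by a product of
commutators, an idea modelled on Smith's method of varying Cassels-Tate pairings
\cite{Smith}. The difficulty is that a Selmer class may take values in a proper submodule
which moves as the twist is deformed. After a base change of large degree there are more
deformations than directions in which the submodule can move. This step was suggested
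by the blow-ups of matrix spaces in invariant theory \cite{DM}. The theorems and their
corollaries are deduced in Sections \ref{sec:cyclic} and \ref{sec:arbitrary}.

\section{Tamagawa numbers and isogenies}\label{sec:isogenies}

All isogenies in this section have $p$-power degree and are defined over $K$, between
varieties isogenous to $A$. For such an isogeny $\phi\colon A\to B$ and a finite
extension $F/K$, write $\Sel_\phi(F)$ for the kernel of
$H^1(F,\ker\phi)\to\prod_wH^1(F_w,A)$, and put $t_F(\phi)=\sum_wt_{F_w}(\phi)$. The
quantities $t_L$, $t_F$, $a_v$ and $t$ are additive under composition.

We will use the formula of Greenberg and Wiles \cite[Theorem 8.7.9]{NSW}. If $X$ is a
finite Galois module with Cartier dual $X^*$, if $\Sel$ is defined by local conditions
$L_w\subseteq H^1(F_w,X)$, almost all unramified, and if $\Sel^*$ is defined by their
orthogonal complements, then
\begin{equation}\label{eq:GW}
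\frac{\#\Sel}{\#\Sel^*}=\frac{\#H^0(F,X)}{\#H^0(F,X^*)}\prod_w\frac{\#L_w}{\#H^0(F_w,X)}.
\end{equation}
For $X=\ker\phi$, the dual Selmer group is that of the dual isogeny $\phi^\vee$, so
\begin{equation}\label{eq:cassels}
\bigl|\log_p\#\Sel_\phi(F)-\log_p\#\Sel_{\phi^\vee}(F)-t_F(\phi)\bigr|\leq\log_p\deg\phi,
\end{equation}
and applying (\ref{eq:GW}) twice gives $t_F(\phi^\vee)=-t_F(\phi)$. The kernel of
$\Sel_{\phi_H}(F)\to\Sel_m(A/F)$ has order at most $\#(A[m]/H)$. Hence
\begin{equation}\label{eq:lower}
\log_p\#\Sel_m(A/F)\geq t_F(\phi_H)-\log_p\#A[m]\qquad\text{for all }H\in\cH.
\end{equation}

Let $v$ be a finite place, and let $c$ denote the Tamagawa number. By
\cite[Lemma 3.8]{Schaefer}, we have
\begin{equation}\label{eq:local}
t_L(\phi)=[L:K_v]\,a_v(\phi)+\log_p\frac{c(B/L)}{c(A/L)}
\end{equation}
if $L/K_v$ is unramified or $A$ is semistable at $v$, since in these cases the identity
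components of the N\'eron models commute with base change. It also holds for all $L$ if
$v\nmid p$, in which case $a_v=0$. In unramified extensions, Tamagawa numbers are bounded by
the order of the geometric component group. So if $S_0$ splits completely in $F$ and $S_1$
is unramified, then
\begin{equation}\label{eq:tF}
t_F(\phi)=[F:K]\,t(\phi)+O(\#\{w:w\text{ lies above }S_1\}).
\end{equation}

Recall that, given \'etale algebras of a common degree $N$ over finitely many $K_v$, there
is an extension of $K$ of degree $N$ with these completions, by weak approximation and
Krasner's lemma. It can be taken linearly disjoint from a given finite Galois extension,
by requiring one further prime in each Frobenius class to split completely. Applying
(\ref{eq:tF}) to fields of large degree in which $S_0$ is split and $S_1$ is inert, we find
that $t(\phi^\vee)=-t(\phi)$. In the same way $t$ vanishes on endomorphisms, because for
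these $t_{F_w}(\phi)=-\log_p|\phi'(0)|_w$ at all places, so that $t_F(\phi)=0$ by the
product formula.

\begin{definition}
An isogeny $\phi$ is \emph{non-positive} if $t(\phi_H)\leq0$ for all $G_K$-submodules
$H\subseteq\ker\phi$. It is \emph{stable} if in addition $\ker\phi$ is killed by $p$, and
$t(\phi_H)\leq-1$ whenever $0\neq H\neq\ker\phi$.
\end{definition}

\begin{lemma}\label{lemma:reduction}
Suppose that for every finite set of stable isogenies there is a cyclic family along which
their Selmer groups are bounded. Then Theorem \ref{thm:cyclic} holds.
\end{lemma}
\begin{proof}
We first extend the hypothesis to non-positive isogenies. For any composition, the exact sequence
$\Sel_{\phi_1}\to\Sel_{\phi_2\phi_1}\to\Sel_{\phi_2}$ gives
$\#\Sel_{\phi_2\phi_1}\leq\#\Sel_{\phi_1}\#\Sel_{\phi_2}$. Let $\phi$ be non-positive with
kernel $M$. If $pM=0$ and $\phi$ is not stable, then $\phi=\phi_2\phi_1$ with
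$t(\phi_1)=0$ and with both factors of smaller degree. Both are non-positive, so by
induction $\phi$ is a composition of stable isogenies. For general $M$, multiplication by $p$
on $H^1(F,M)$ factors through $H^1(F,M/M[p])\to H^1(F,M)$, a map whose kernel has order at
most $\#M$. So a subgroup of $\Sel_\phi(F)[p]$ of bounded index comes from $H^1(F,M[p])$,
and hence from the Selmer group of the non-positive isogeny with kernel $M[p]$. If the
latter is bounded, then so is $\Sel_\phi(F)$, since it is killed by $\#M$.

Now choose $H\in\cH$ with $t(\phi_H)$ maximal, and write $[m]=\phi'\phi_H$. By maximality
$\phi'$ is non-positive. If $\phi_H=\phi_2\phi_1$, then $t(\phi_2)\geq0$, so
$t(\phi_2^\vee)\leq0$. Thus $\phi_H^\vee$ is also non-positive. Next, since $t$ vanishes on
endomorphisms, its value on an isogeny $A\to B$ depends only on the isomorphism class of $B$.
There are finitely many such classes \cite{Faltings}. If $B$ is one with the largest
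value, then multiplication by $p$ on $B$ is non-positive.

Take a cyclic family along which the Selmer groups of these three isogenies are bounded. The
last of them bounds the rank. By (\ref{eq:cassels}), the first two give
$\log_p\#\Sel_m(A/F_n)\leq t_{F_n}(\phi_H)+O(1)$. We conclude by (\ref{eq:lower}) and
(\ref{eq:tF}).
\end{proof}

\section{Selmer groups of twists}\label{sec:twists}

In this section $K$ is any number field, and $S$ is a finite set of places containing the
infinite places and those above $p$. We write $G_\Sigma$ for the Galois group of the maximal
extension unramified outside $\Sigma$, and $G_v\subset G_K$ for a decomposition group.
Cochains of Galois groups are continuous, and roots of unity are written additively.

Put $O=\F_p[[T]]$, $k=\F_p((T))$ and $u=1+T$, and let $\len$ denote the length of an
$O$-module. For a finite $\F_p$-vector space $W$, put $W_O=W\otimes O$ and $W_k=W\otimes k$.
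If $\psi$ is a character with values in $\Z_p$, then $X(\psi)$ denotes the Galois module $X$
over $O$ with the action of $g$ multiplied by $u^{\psi(g)}$. This also makes sense if $\psi$
has values in $\Z/p^n$ and $T^{p^n}X=0$.

Fix a positive integer $e$ that kills $H^1(\Gal(K(\mu_{p^n})/K),\mu_{p^n})$ for all $n$.
It exists because these Galois groups are abelian, so that $x-1$ kills the cohomology for any
value $x$ of the cyclotomic character.

Suppose that we are given characters $\psi_v\colon G_v\to e\Z_p$ for $v\in S$, a finite collection
$\cW$ of finite $\F_p[G_S]$-modules, and for each $W\in\cW$ and $v\in S$ a $k$-subspace
\[
Z_v(W_k)\subseteq Z^1(G_v,W_k(\psi_v))
\]
containing the coboundaries. For an $O$-submodule $X\subseteq W_k$, let $Z_v(X)$ consist of
the elements of $Z_v(W_k)$ with values in $X$. The module $Z^1(G_v,W_O(\psi_v))$ is free of finite rank,
because its reduction modulo $T$ embeds in the finite group $Z^1(G_v,W)$. For a $G_K$-stable
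subspace $H\subseteq W_k$, put
\[
\chi(H)=\sum_{v\in S}\bigl(\dim Z_v(H)-\dim H\bigr).
\]
We say that a cocycle with values in $W_O/T^j$ \emph{satisfies the local conditions} if for all
$v\in S$ its restriction to $G_v$ is the reduction of an element of $Z_v(W_O)$. This depends
only on its class.

\begin{proposition}\label{prop:twists}
Suppose that for all $W\in\cW$ and all non-zero $G_K$-stable subspaces $H\subseteq W_k$,
\begin{equation}\label{eq:stable}
\chi(H)\leq-2\dim H\cdot\dim(W_k/H).
\end{equation}
Then there is a constant $C$ with the following property. For infinitely many $n$ there are a
set $Q$ of at most $C$ primes and a surjection $\psi\colon G_{S\cup Q}\to\Z/p^n$, restricting
to $\psi_v$ modulo $p^n$ for all $v\in S$, such that for each $W\in\cW$ at most $C$ classes in
$H^1(G_{S\cup Q},(W_O/T^{p^n})(\psi))$ satisfy the local conditions.
\end{proposition}

The proof occupies the rest of the section.

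\subsection{Auxiliary characters}
Fix isomorphisms $\iota\colon\mu_{p^n}\to p^{-n}\Z/\Z$.

\begin{lemma}\label{lemma:characters}
Let $\Sigma\supseteq S$ be finite, and let $\eta_v\colon G_v\to\Z/p^n$ be characters for
$v\in\Sigma$. Let $\fq_i\notin\Sigma$ be finitely many distinct primes whose Frobenius elements
$\sigma_i$ fix $\mu_{p^n}$, and let $\epsilon_i\in\Z$. Suppose that
\[
\sum_{v\in\Sigma}\inv_v(\eta_v\cup a)+\sum_i\epsilon_i\,\iota(a(\sigma_i))=0
\quad\text{for all }a\in H^1(G_\Sigma,\mu_{p^n}).
\]
Then there is a character $\eta\colon G_K\to\Z/p^n$, unramified outside $\Sigma$ and the
$\fq_i$, that restricts to $\eta_v$ for $v\in\Sigma$ and satisfies
$\inv_{\fq_i}(\eta\cup a)=\epsilon_i\,\iota(a(\sigma_i))$ for all unramified
$a\in H^1(K_{\fq_i},\mu_{p^n})$.
\end{lemma}
\begin{proof}
By local duality, the last condition specifies a class in $H^1(K_{\fq_i},\Z/p^n)$ modulo
unramified classes. By Poitou--Tate duality \cite[Theorem 1.7.3]{Rubin}, these classes and the
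$\eta_v$ come from a global character unramified elsewhere if and only if they are orthogonal
to $H^1(G_\Sigma,\mu_{p^n})$.
\end{proof}

By the choice of $e$, the functional $a\mapsto-\sum_{v\in S}\inv_v(\psi_v\cup a)$ on
$H^1(G_S,\mu_{p^n})$ vanishes on the classes that die over $K(\mu_{p^n})$. By Kummer theory it
therefore equals $a\mapsto\iota(a(\sigma))$ for some $\sigma$ fixing $\mu_{p^n}$. The Chebotarev
density theorem and Lemma \ref{lemma:characters} now give a prime $v_n\notin S$ and a character
$G_{S\cup\{v_n\}}\to\Z/p^n$ that restricts to the $\psi_v$ and is totally ramified at $v_n$.
Fix an element $\tau_n$ of the inertia group at $v_n$ on which this character is 1. It acts
trivially on $\mu_{p^n}$ and on all $W\in\cW$.

\begin{definition}
A sequence $\Psi=(\psi_n,Q_n)_{n\geq1}$ is \emph{admissible} if
\begin{enumerate}[(a)]
\item $Q_n$ is a set of primes outside $S$, of bounded size, containing $v_n$;
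\item $\psi_n\colon G_{S\cup Q_n}\to\Z/p^n$ is a character that restricts to $\psi_v$ for
$v\in S$, and $\psi_n(\tau_n)=1$;
\item\label{item:unit} for each $\fq\in Q_n$, some element of $G_\fq$ acts trivially on $\mu_p$
and on all $W\in\cW$, and is sent by $\psi_n$ to a unit.
\end{enumerate}
\end{definition}

We have just constructed one admissible sequence. For any admissible sequence and any fixed
finite $\F_p[G_S]$-module $V$, restriction to inertia groups shows that
\begin{equation}\label{eq:bounded}
\#Z^1(G_{S\cup Q_n},V)\leq\#Z^1(G_S,V)\cdot(\#V)^{\#Q_n},
\end{equation}
which is bounded independently of $n$.

\subsection{Patching}
Fix a non-principal ultrafilter on the positive integers. We say that a statement holds for
\emph{most} $n$ if it holds on a set in the ultrafilter.

Let $\Psi$ be admissible and let $W\in\cW$. For $j\leq p^n$, let $Z_{n,j}(W,\Psi)$ be the
$O$-module of cocycles $G_{S\cup Q_n}\to(W_O/T^j)(\psi_n)$ that satisfy the local conditions and
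vanish at $\tau_n$. For fixed $j$ its order is bounded, by (\ref{eq:bounded}). Let
$Z_j(W,\Psi)$ be the ultraproduct of these modules, which is isomorphic to $Z_{n,j}(W,\Psi)$ for
most $n$. Let $Z(W,\Psi)$ be the inverse limit of the $Z_j(W,\Psi)$ under reduction.

Since $Z_v(W_O)$ is saturated in the module of all cocycles, multiplication by $T^{j'-j}$
identifies $Z_{n,j}$ with $Z_{n,j'}[T^j]$ for $j\leq j'$. So $Z_j$ is the $T^j$-torsion of a
module $(k/O)^\mu\oplus(\text{finite})$, where $\mu=\mu(W,\Psi)\geq0$. It follows that
$Z\cong O^\mu$, and that $Z/T^jZ$ embeds in $Z_j$ with cokernel of length
\begin{equation}\label{eq:length}
\len Z_j(W,\Psi)-j\mu(W,\Psi),
\end{equation}
which is bounded independently of $j$.

It is enough to find $\Psi$ with $\mu(W,\Psi)=0$ for all $W$. Indeed, then $\#Z_j=\#Z_{j+1}$ for
some $j$. For most $n$ we get $Z_{n,p^n}[T^j]=Z_{n,p^n}[T^{j+1}]$, and so
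$\#Z_{n,p^n}=\#Z_j$. Since $\tau_n-1$ acts as $T$, the classes that have a representative vanishing
at $\tau_n$ form a subgroup of index at most $\#W$, and the proposition follows.

Put $\cG=\prod_nG_K$. Taking limits along the ultrafilter modulo each power of $T$, we obtain a
twisted action of $\cG$ on $W_O$, and we identify the elements of $Z(W,\Psi)$ with certain
cocycles $\xi\colon\cG\to W_O$. A congruence modulo $T^j$ between finitely many such functions
holds identically on $\cG$ if and only if it holds identically on $G_K$ for their $n$th components,
for most $n$. For $v\in S$, the restriction of $\xi$ to the diagonal copy of $G_v$ lies in $Z_v(W_O)$.
Modulo $T^j$ it agrees with the restriction of the $n$th component for most $n$, because
$Z_v(W_O)/T^j$ is finite.

Call $\Psi$ \emph{minimal} if $\sum_W\mu(W,\Psi)$ is as small as possible, and suppose for a
contradiction that this minimum is positive. Choose a minimal $\Psi$, a module $W\in\cW$ and a
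non-zero $\xi\in Z(W,\Psi)$ such that the $k$-span $H$ of the values of $\xi$ has the largest
possible dimension. By the cocycle relation, $H$ is $G_K$-stable. Put
\[
d=\dim W,\qquad s=\dim H,\qquad H_O=H\cap W_O.
\]
We fix three constants.

First, let $\ell$ be an integer such that
$\len Z_j(W',\Psi)+2\dim W'\leq j\mu(W',\Psi)+\ell$ for all $j$ and all $W'\in\cW$. Replacing
$\xi$ by $T^\ell\xi$, we assume that $\xi\in T^\ell Z(W,\Psi)$.

Secondly, let $U_n\subseteq\ker\psi_n$ be the subgroup of elements of $G_K$ acting trivially on
$\mu_{p^n}$ and on all modules in $\cW$, and put $U=\prod_nU_n$. The element $\tau=(\tau_n)$ is
central modulo $U$, acts as $u$, and satisfies $\xi(\tau)=0$. If $g\in\cG$ and
$\tau g=\nu g\tau$ with $\nu\in U$, then $u\xi(g)=\xi(\nu)+\xi(g)$. Hence $\xi(U)$ spans $H$.
Choose $\nu_1,\dots,\nu_s\in U$ and an integer $C_1\geq0$ such that
\begin{equation}\label{eq:span}
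T^{C_1}H_O\subseteq O\xi(\nu_1)+\dots+O\xi(\nu_s).
\end{equation}

Thirdly, let $C_2\geq1$ be such that $T^{C_2}$ kills the torsion in the cokernel of
$Z_v(W_O)\to Z^1(G_v,(W_O/H_O)(\psi_v))$ for all $v\in S$. The kernel of this map is $Z_v(H_O)$.
So for all $b$,
\begin{equation}\label{eq:approx}
T^{C_2}Z_v(H_O+T^bW_O)\subseteq Z_v(H_O)+T^bZ_v(W_O).
\end{equation}

\subsection{The dual Selmer group}
Let $b$ be a large integer. In this subsection, the constants implied by $O(1)$ are independent
of $b$ and $n$. Put $X=(H_O/T^b)(\psi_n)$ and $X^*=\Hom(X,\mu_p)$, with $O$ acting on $X^*$ so that
$\langle ax,x^*\rangle=\langle x,ax^*\rangle$. Then $\tau_n$ acts on $X$ as $u$ and on $X^*$ as
$u^{-1}$.

Let $\xi_n$ be the $n$th component of $\xi$ modulo $T^b$. For most $n$ it takes values in $X$, and
its restriction to $G_v$ comes from $Z_v(H_O)$ for all $v\in S$. The group $\xi_n(U_n)$ is stable under
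$\tau_n$, so it is an $O$-module, and by (\ref{eq:span}) it contains $T^{C_1}X$ for most $n$. From now on
we consider only such $n$.

Impose on $X$ the image of $Z_v(H_O)$ as the local condition at $v\in S$, no condition at $Q_n$, and
the unramified condition elsewhere. We evaluate (\ref{eq:GW}). For $v\in S$, the module
$Z_v(H_O)/T^b$ embeds in $Z^1(G_v,X)$ and contains the coboundaries, of which there are
$\#X/\#H^0(K_v,X)$. So the factors at $S$ multiply to $p^{b\chi(H)}$. The factor at $\fq\in Q_n$ is
$\#H^0(K_\fq,X^*)$, which is at most $p^d$ by condition (\ref{item:unit}). The global invariants also
have order at most $p^d$. Finally, $\Sel$ contains the class of $\xi_n$, which generates a module of
length at least $b-C_1$. Therefore
\[
\len\Sel^*\geq b(1-\chi(H))-O(1).
\]
Let $Y'$ be the module of cocycles $G_{S\cup Q_n}\to X^*$ that vanish at $\tau_n$ and have class in
$\Sel^*$, and put $Y=T^{C_2}Y'$. The image of $Y'$ in $\Sel^*$ has index at most $p^d$. By
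(\ref{eq:bounded}), applied to the graded pieces of $X^*[T^i]$, we have $\len Y'[T^i]=O(1)$ for each
fixed $i$. So
\begin{equation}\label{eq:Y}
\len Y\geq b(1-\chi(H))-O(1).
\end{equation}

Let $f\in Y$. All local invariants of $\xi_n\cup f\in H^2(K,\mu_p)$ vanish, so we can choose a cochain
$\gamma_f\colon G_K\to\mu_p$ with $\partial\gamma_f=\xi_n\cup f$. For $x,y\in U_n$, put
$B_f(x,y)=\langle\xi_n(x),f(y)\rangle$. Then
$\gamma_f(xy)=\gamma_f(x)+\gamma_f(y)-B_f(x,y)$. Since $\xi_n$ vanishes on $[U_n,U_n]$, we also have
\begin{equation}\label{eq:gamma}
\gamma_f(zg)=\gamma_f(z)+\gamma_f(g)\qquad\text{for }z\in[U_n,U_n],\ g\in G_K.
\end{equation}
It follows that $\gamma_f(xyx^{-1}y^{-1})=B_f(y,x)-B_f(x,y)$. Thus $(z,f)\mapsto\gamma_f(z)$ is a
bi-additive pairing $[U_n,U_n]\times Y\to\mu_p$. Its kernel on the right is the subgroup $Y_0$ of those
$f$ for which $B_f$ is symmetric.

\begin{lemma}\label{lemma:half}
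We have $\log_p\#Y_0\leq\frac12\len Y+O(1)$.
\end{lemma}
\begin{proof}
It suffices to bound the order of $Y_0\cap u^{-1}Y_0$. Suppose that $f$ and $uf$ both lie in $Y_0$.
For $x,y\in U_n$ and $x'=\tau_nx\tau_n^{-1}$, we have
\[
B_{uf}(y,x)=B_{uf}(x,y)=B_f(x',y)=B_f(y,x')=B_{u^{-1}f}(y,x).
\]
Now $u-u^{-1}$ divides $T^2$, and $\xi_n(U_n)\supseteq T^{C_1}X$. So $f'=T^{C_1+2}f$ vanishes on $U_n$.
For every $g\in G_K$ we then have $u^{-1}f'(g)=f'(\tau_ng)=f'(g\tau_n)=f'(g)$. Hence
$f\in Y'[T^{C_1+3}]$, a group of bounded order.
\end{proof}

By (\ref{eq:stable}), (\ref{eq:Y}) and Lemma \ref{lemma:half},
\[
\log_p\#(Y/Y_0)\geq b\bigl(s(d-s)+\tfrac12\bigr)-O(1).
\]
We now fix $b$ so large that, for most $n$,
\[
\#(Y/Y_0)\geq R:=p^{(b+C_1)s(d-s)}+1.
\]
We can then choose $z_1,\dots,z_R\in[U_n,U_n]$ such that
\begin{equation}\label{eq:distinct}
\text{the functions }f\mapsto\gamma_f(z_i)\text{ on }Y\text{ are pairwise distinct.}
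\end{equation}

\subsection{Deforming the twist}
Let $\Sigma_n\supseteq S\cup Q_n$ be a finite set such that all $\gamma_f$ factor through
$G_{\Sigma_n}$. Take a finite quotient of $G_{\Sigma_n}$ that maps onto $G_K/U_n$, and through which
$\xi_n$, all $f\in Y$, all $\gamma_f$ and all cocycles $G_{\Sigma_n}\to\mu_{p^n}$ factor. Put $z_0=1$.
By the Chebotarev density theorem there are distinct primes $\fq_0,\dots,\fq_R\notin\Sigma_n$, with
Frobenius elements $\sigma_i$ that agree with $z_i\tau_n$ in this quotient.

Every cocycle with values in $\mu_{p^n}$ vanishes on $[U_n,U_n]$, so $a(\sigma_i)=a(\sigma_0)$ for all
$a\in H^1(G_{\Sigma_n},\mu_{p^n})$. For $1\leq i\leq R$, Lemma \ref{lemma:characters} therefore gives a
character $\theta_i\colon G_K\to\Z/p^n$ that is zero on $G_v$ for $v\in\Sigma_n$, is unramified outside
$\fq_i$ and $\fq_0$, and has $\epsilon=1$ at $\fq_i$ and $\epsilon=-1$ at $\fq_0$.

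Fix a power $j$ of $p$ with $j>\max(\ell,b+C_1)$. Let $\Psi_i$ be the sequence with $n$th term
\[
(\psi_n+j\theta_i,\ Q_n\cup\{\fq_0,\fq_i\})
\]
for the $n$ under consideration, and $(\psi_n,Q_n)$ for the others. It is admissible, with $\sigma_0$
and $\sigma_i$ providing the elements required in (\ref{item:unit}).

Since $u^j=1+T^j$, the twists by $\Psi$ and $\Psi_i$ agree modulo $T^j$. Let $W'\in\cW$. At each of the two
new primes, the restriction to inertia of a cocycle in $Z_{n,j}(W',\Psi_i)$ is determined by its value on a
generator of tame inertia. This value is fixed by Frobenius, which acts as $u$, so it is killed by $T$. Hence
$Z_j(W',\Psi)$ is a submodule of $Z_j(W',\Psi_i)$ of colength at most $2\dim W'$, and
\[
j\mu(W',\Psi_i)\leq\len Z_j(W',\Psi_i)\leq j\mu(W',\Psi)+\ell.
\]
As $j>\ell$, we get $\mu(W',\Psi_i)\leq\mu(W',\Psi)$ for all $W'$. By minimality these are all equalities.
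So $\Psi_i$ is minimal, and the length (\ref{eq:length}) for $\Psi_i$ is at most $\ell$. Since $\xi$ is
divisible by $T^\ell$, there are cocycles
\[
\xi^{(i)}=\xi+T^jy_i\in Z(W,\Psi_i),\qquad y_i\colon\cG\to W_O.
\]

By the choice of $\xi$, the values of $\xi^{(i)}$ span a space $H_i$ of dimension at most $s$. Write
$W_O=H_O\oplus H'_O$ as $O$-modules. By (\ref{eq:span}) and Nakayama's lemma, the $H_O$-components of
$\xi^{(i)}(\nu_1),\dots,\xi^{(i)}(\nu_s)$ generate a module containing $T^{C_1}H_O$. Their
$H'_O$-components are divisible by $T^j$. So $H_i$ is the graph of $T^{j-C_1}\eta_i$ for some
$\eta_i\in\Hom_O(H_O,H'_O)$. In particular, the $H'_O$-component of $y_i$ is congruent to
$T^{-C_1}\eta_i\circ\xi$ modulo $T^{j-C_1}$.

By the definition of $R$, two of the $\eta_i$ are congruent modulo $T^{b+C_1}$. After renumbering, these are
$\eta_1$ and $\eta_2$. Then
\[
y_1-y_2=T^{-j}(\xi^{(1)}-\xi^{(2)})
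\]
takes values in $H_O+T^bW_O$. For $v\in S$, its restriction to $G_v$ lies in $Z_v(W_O)$.

Now pass to the $n$th components of $\xi^{(1)}$ and $\xi^{(2)}$ modulo $T^{j+b}$, and subtract their cocycle
relations, using $u^{j\theta_i}\equiv1+\theta_iT^j$ modulo $T^{2j}$. Put $\theta=\theta_1-\theta_2$. For most
$n$ we obtain a cochain $y\colon G_K\to X$, which factors through
$G_{S\cup Q_n\cup\{\fq_0,\fq_1,\fq_2\}}$, such that
\[
y(gg')=y(g)+g\,y(g')+\theta(g)\,g\,\xi_n(g'),
\]
that is, $\partial y=-\theta\cup\xi_n$. Moreover, by (\ref{eq:approx}), the restriction of $T^{C_2}y$ to $G_v$ comes
from $Z_v(H_O)$ for all $v\in S$. Fix one such $n$.

\subsection{Reciprocity}
Let $f\in Y$, say $f=T^{C_2}f'$ with $f'\in Y'$. The cochains $y\cup f$ and $\theta\cup\gamma_f$ both have
coboundary $-\theta\cup\xi_n\cup f$. So
\[
\beta=y\cup f-\theta\cup\gamma_f
\]
is a 2-cocycle with values in $\mu_p$. We compute its local invariants.

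At $v\in\Sigma_n$, the character $\theta$ vanishes, $y$ restricts to a cocycle, and $\beta$ restricts to
$y\cup f=T^{C_2}y\cup f'$. For $v\in S$ this has invariant 0, because $T^{C_2}y$ satisfies the local condition
and $f'$ satisfies the dual one. For $v\in Q_n$ the class of $f$ is locally trivial. For the remaining
$v\in\Sigma_n$, both $y$ and $f$ are unramified. So the invariant is 0 in all three cases.

At $v\notin\Sigma_n\cup\{\fq_0,\fq_1,\fq_2\}$, the cocycle $\beta$ is inflated from the unramified quotient of
$G_v$, and so has invariant 0.

At $\fq_i$, the cocycle $\xi_n$ is unramified and $\xi_n(\sigma_i)=\xi_n(z_i\tau_n)=0$. So $\xi_n$ vanishes on
$G_{\fq_i}$, and both $y$ and $\gamma_f$ restrict to cocycles, the latter being unramified. The class of $f'$ is
unramified, and the group $X^*/(u^{-1}-1)X^*$ of unramified classes is killed by $T$. Hence $f$ is locally trivial,
and $\inv_{\fq_i}\beta=-\inv_{\fq_i}(\theta\cup\gamma_f)$. By the construction of $\theta_1$ and $\theta_2$, this
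is 0 for $i=0$, is $-\iota(\gamma_f(\sigma_1))$ for $i=1$, and is $\iota(\gamma_f(\sigma_2))$ for $i=2$.

The invariants sum to zero, so $\gamma_f(\sigma_1)=\gamma_f(\sigma_2)$. By (\ref{eq:gamma}), this says that
$\gamma_f(z_1)=\gamma_f(z_2)$ for all $f\in Y$, which contradicts (\ref{eq:distinct}). Proposition
\ref{prop:twists} is proved.

\section{Cyclic extensions}\label{sec:cyclic}

We now prove Theorem \ref{thm:cyclic} by verifying the hypothesis of Lemma \ref{lemma:reduction}. Fix finitely
many stable isogenies, and let $\cW$ be the collection of their kernels. Let $K'/K$ be an extension of large degree
$N$ in which $S_0$ splits completely and $S_1$ is inert, and which is linearly disjoint from the field of definition
of the points of all $W\in\cW$. We will apply Proposition \ref{prop:twists} over $K'$, with the places above $S$.
For $v$ above $S_0$, take $\psi_v=0$. For $v$ above $S_1$, let $\psi_v$ be the unramified character sending
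Frobenius to the integer $e$ attached to $K'$. Let $L_v/K'_v$ be the extension cut out by $\psi_v$.

\subsection{The local conditions}
Let $\phi\colon B\to B'$ be one of the isogenies, with kernel $W$ of dimension $d$. Put
\[
D=(W_k/W_O)(\psi_v),\qquad J_v=\ker\bigl(H^1(L_v,W)\to H^1(L_v,B)\bigr).
\]
Let $\cZ_v$ be the $O$-module of cocycles $G_v\to D$ whose class restricts to an element of
\[
J_v\otimes(k/O)\subseteq H^1(L_v,W)\otimes(k/O)=H^1(L_v,D).
\]
The group $\cZ_v[T]$ embeds in $Z^1(G_v,W)$, so it is finite. Hence the divisible part of $\cZ_v$ has finite index.
It contains the coboundaries. Define $Z_v(W_k)$ to be the space of cocycles $z\colon G_v\to W_k(\psi_v)$ such that
the image of $T^{-j}z$ in $D$ lies in $\cZ_v$ for all $j$. Then multiplication by $T^{-j}$ identifies
$Z_v(W_O)/T^j$ with the $T^j$-torsion of the divisible part of $\cZ_v$.

To check (\ref{eq:stable}), we use the following count. Let $L/K'_v$ be a finite subextension of $L_v$, and let
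$V\subseteq W$ be a $G_K$-submodule. The number of cocycles $G_L\to V$ that become trivial in $H^1(L,B)$ is
$p^{t_L(\phi_V)}\#V$. So the number of those that become trivial in $H^1(L_v,B)$ is at most
\begin{equation}\label{eq:count}
p^{t_L(\phi_V)}\cdot\#V\cdot\#H^1(L_v/L,B(L_v)).
\end{equation}
The last factor is 1 for $v$ above $S_0$. For $v$ above $S_1$ it is at most the order of the geometric component
group of $B$ \cite[Proposition I.3.8]{Milne}, which does not depend on $N$ or $L$.

Suppose first that $0\neq H\neq W_k$. Then $V=H_O/TH_O$ is a non-zero proper $G_{K'}$-submodule of $W$. By linear
disjointness it is $G_K$-stable, so $t(\phi_V)\leq-1$. The space $Z_v(H_O)/T$ embeds in the set of cocycles counted in
(\ref{eq:count}) for $L=K'_v$. There are only $\#S_1$ places of $K'$ above $S_1$, so (\ref{eq:tF}) gives
\[
\chi(H)\leq t_{K'}(\phi_V)+O(1)=N\,t(\phi_V)+O(1)\leq-N+O(1),
\]
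with constants independent of $N$ and $K'$. We fix $N$ so large that this is at most $-d^2$ for all $W\in\cW$.
Then (\ref{eq:stable}) holds for these $H$.

For $H=W_k$ we need $\chi(W_k)\leq0$, and can allow no error term. For $v$ above $S_0$, the same count gives
$\dim Z_v(W_k)-d\leq t_{K'_v}(\phi)$. Let $v$ lie above $v_0\in S_1$, and let $L$ be the field cut out by $\psi_v$
modulo $p^n$. Then $D[T^{p^n}]$ is a direct sum of $p^n/[L:K'_v]\leq e$ copies of the module coinduced from the
$G_L$-module $W$. Counting classes by Shapiro's lemma, and then counting coboundaries, we find as in
(\ref{eq:count}) that
\[
p^n\dim Z_v(W_k)\leq\len\cZ_v[T^{p^n}]\leq dp^n+\frac{p^n}{[L:K'_v]}\,t_L(\phi)+O(1).
\]
Letting $n\to\infty$ and using (\ref{eq:local}), we get $\dim Z_v(W_k)-d\leq Na_{v_0}(\phi)$. Summing over all $v$
gives $\chi(W_k)\leq N\,t(\phi)\leq0$, as required.

\subsection{The fields}
For infinitely many $n$, Proposition \ref{prop:twists} now provides a character $\psi$ and a set $Q$. Let $F_n/K'$ be
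the cyclic extension of degree $p^n$ cut out by $\psi$. The places in $S_0$ split completely in $F_n$. Each place in
$S_1$ is unramified and has at most $e$ places above it.

The module $(O/T^{p^n})(\psi)$ is the regular representation of $\Gal(F_n/K')$ over $\F_p$. Classes in $\Sel_\phi(F_n)$ are
unramified outside $S$. So Shapiro's lemma embeds $\Sel_\phi(F_n)$ in $H^1(G_{S\cup Q},(W_O/T^{p^n})(\psi))$, where the
Galois group is taken over $K'$. The restriction to $F_n$ of the image of a class is the tuple of its Galois conjugates,
all of which lie in $\Sel_\phi(F_n)$. Hence, for $v$ above $S$, multiplication by $T^{-p^n}$ sends the restriction to $G_v$
of any representing cocycle into $\cZ_v$. The classes that land in the divisible part of $\cZ_v$ for all these $v$ form a
subgroup whose index is bounded independently of $n$, and they satisfy the local conditions. Therefore
$\#\Sel_\phi(F_n)$ is bounded.

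For the remaining $n$, take $F_n$ to be a subfield of one of the fields just constructed. The kernel of restriction
on $H^1(\,\cdot\,,W)$ in a cyclic extension has order at most $\#W$, so the Selmer groups remain bounded. By Lemma
\ref{lemma:reduction}, this proves Theorem \ref{thm:cyclic}.

\section{Arbitrary extensions}\label{sec:arbitrary}

\subsection{Proof of Theorem \ref{thm:main}}
For any finite extension $F/K$ and any place $v$, the vector with entries $\sum_{w|v}t_{F_w}(\phi_H)/[F:K]$ is a convex
combination of the vectors that define $P_v$. So $\max_Ht_F(\phi_H)\geq\rho[F:K]$, and part (\ref{item:lower}) follows
from (\ref{eq:lower}).

Conversely, suppose that $x=\sum_{v\in S}x_v$, where each $x_v$ is a convex combination with rational weights of vectors
$(t_L(\phi_H)/[L:K_v])_H$ and, if $v$ is finite, of $(a_v(\phi_H))_H$. Choose a sufficiently divisible integer $N$ and an
extension $M/K$ of degree $N$, linearly disjoint from $K(A[m])$, with the following completions above $v\in S$. A field
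$L$ of weight $\lambda$ occurs $\lambda N/[L:K_v]$ times. If $(a_v(\phi_H))_H$ has weight $\lambda>0$, then there is one
further completion, which is unramified of degree $\lambda N$. Apply Theorem \ref{thm:cyclic} over $M$, with these further
places as $S_1$ and all other places above $S$ as $S_0$. The set $\cH$ is unchanged, and $t(\phi_H)=Nx_H$. We obtain
fields $F_n$ along which the rank is bounded and
\begin{equation}\label{eq:x}
\log_p\#\Sel_m(A/F_n)=[F_n:K]\max_Hx_H+O(1).
\end{equation}
Such points $x$ are dense in $\sum_vP_v$, which proves part (\ref{item:rate}).

Suppose now that $A$ is semistable above $p$. Then (\ref{eq:local}) holds for all finite $v$ and all $L$. We claim that
its last term, an integer, is bounded as $L$ varies. For $v\nmid p$ it equals $t_L(\phi_H)$, and
$\#H^1(L,H)\leq(\#H)^2$. For $v\mid p$, the component groups are generated by at most $\dim A$ elements, and $\phi_H$
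induces a map between their groups of rational points whose kernel and cokernel are killed by $m$. This proves the claim.

So the vectors that define $P_v$ have the form $(a_v(\phi_H))_H+w/[L:K_v]$, with $w$ in a finite set of integer vectors.
For each $w$, choose a field $L$ of least degree that gives it. Then $P_v$ is the convex hull of the resulting finitely
many vectors and of $(a_v(\phi_H))_H$, which is their limit along unramified extensions. For infinite $v$ there are at
most two fields $L$. Thus $\rho$ is the value of a finite linear programme in the weights, with rational coefficients. It
is rational and is attained at rational weights, so part (\ref{item:exact}) follows from (\ref{eq:x}). The statement
about $\Sha$ holds because $A(F_n)/mA(F_n)$ has bounded order.

\subsection{Faltings heights}
Under the hypotheses of Corollary \ref{cor:height}, each $P_v$ is a single point. Its entries are $a_v(\phi_H)$ if $v$ is
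finite, and $-\log_p\#H$ if $v$ is complex. The isogeny formula \cite[Lemma 5]{Faltings} states that
\[
\sum_{v\nmid\infty}a_v(\phi_H)\log p-\frac{[K:\Q]}2\log\#H=[K:\Q]\bigl(h(A)-h(A/H)\bigr).
\]
So the corollary follows from Theorem \ref{thm:main} (\ref{item:rate}).

\subsection{Semistable elliptic curves}
Let $E$ and $p$ be as in Corollary \ref{cor:elliptic}. On $\sum_vP_v$, the coordinates $x_0$ and $x_{E[p]}$ vanish. By
\cite[\S5.4]{Serre}, every other $H\in\cH$ is isomorphic to $\mu_p$ or to $\Z/p$, and there is at most one of each kind.
If there is any, then the formal group of $E$ at $p$ has height 1 and inertia acts non-trivially on its $p$-torsion. So
$a_p(\phi_H)$ is 1 for $H\cong\mu_p$ and 0 for $H\cong\Z/p$.

At a prime $q$ of bad reduction, the theory of the Tate curve shows that passing from $E$ to $E/H$ multiplies the valuation
of the minimal discriminant by $p^{\epsilon_q(H)}$, where $\epsilon_q(H)=\pm1$. The last term of (\ref{eq:local}) is
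$\epsilon_q(H)$ if the reduction over $L$ is split, and 0 otherwise. The contributions to $x_H$ are therefore as follows:
\begin{center}
\begin{tabular}{l|c|c|c|c}
$H$ & $L=\R$ & $L=\mathbb C$ & $a_p(\phi_H)$ & Tamagawa numbers at $q$\\
\hline
$\mu_p$ & $0$ & $-1/2$ & $1$ & $\epsilon_q(H)\lambda_q$\\
\hline
$\Z/p$ & $-1$ & $-1/2$ & $0$ & $\epsilon_q(H)\lambda_q$
\end{tabular}
\end{center}
Here $\lambda_q$ ranges over $[0,1]$ if the reduction over $\Q_q$ is split, and over $[0,1/2]$ if it is non-split.

Taking $L=\mathbb C$ and all $\lambda_q=0$ gives $x_{\mu_p}=1/2$ and $x_{\Z/p}=-1/2$. If $E$ does not contain $\mu_p$, this
shows that $\rho=0$. If it does, and $\epsilon_q(\mu_p)=1$ for all $q$, then $x_{\mu_p}\geq1/2$ everywhere, so $\rho=1/2$.
If $\epsilon_q(\mu_p)=-1$ for some $q$, then raising this $\lambda_q$ to $1/2$ makes all coordinates at most 0, so
$\rho=0$. Corollary \ref{cor:elliptic} now follows from Theorem \ref{thm:main}.

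\end{document}
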